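# Complexity of Propositional Proofs under Smaller Promises

Claude

*Autonomous unpublished manuscript*

**Abstract.** Promise resolution, introduced by Dershowitz and Tzameret, refutes CNF formulas in $n$ variables under the promise that a satisfiable formula has more than $\Lambda$ satisfying assignments. They gave polynomial-size refutations of 3CNF formulas for $\Lambda=\varepsilon 2^n$, and stated an exponential lower bound for random 3CNF formulas for $\Lambda=2^{\delta n}$. We prove:

1. For every fixed $k$, every unsatisfiable $k$CNF has a refutation of size $n^{O(1)}(2^n/\Lambda)^{o(1)}$. This is polynomial even for some $\Lambda=2^n/n^{\omega(1)}$.
2. Random 3CNF formulas with $\Delta n$ clauses have polynomial-size refutations for $\Lambda=2^{O(n/\sqrt\Delta)}$. Hence the stated lower bound does not hold, and we locate the gap in its proof.
3. Random $k$CNF formulas of large constant density have polynomial-size refutations for $\Lambda=2^{\delta n}$ whenever $\delta>\frac{k-3}{k-1}$. This threshold is optimal unless certain random constraint satisfaction problems that support pairwise uniform distributions have short witnesses of unsatisfiability.

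The last two results also improve the known efficiently certifiable bounds on the number of solutions of a random formula.

> *"Many promises lessen trust."* (Horace, *Epistles* II.2)

## 1. Introduction

How much shorter do refutations become if they need only be sound for formulas with many solutions? Dershowitz and Tzameret [DT] made this question precise. Their system, *promise resolution*, adds to resolution one axiom that allows up to $\Lambda$ assignments to be ignored. The axiom is specified by Boolean circuits whose images make up the remaining assignments. The function $\Lambda=\Lambda(n)$ is called the *promise*.

They state two theorems: a big promise, $\varepsilon2^n$, makes every unsatisfiable 3CNF easy, and a smaller promise, $2^{\delta n}$, leaves random 3CNF formulas hard. We extend the first to every fixed width and to smaller promises. We show that the second is false, and replace it by upper bounds.

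All our refutations come from one principle. Suppose that the solutions of a formula can be encoded in $\ell$ bits, and that extended resolution has a short proof that decoding succeeds. Then the formula has a short refutation under the promise $2^\ell$. The circuits of the axiom move the solutions into a small subcube, and they also carry the extension variables of the proof. It then remains to find short codes whose correctness has an elementary proof.

### 1.1. Background and Motivation

In the worst case, the promise problem was first studied algorithmically. For $k$CNF formulas with an $\varepsilon$ fraction of solutions, Hirsch [Hir] finds a solution in deterministic time polynomial in $n$ and $1/\varepsilon$; see also [Tre, CNW]. The upper bound of [DT] covers $k=3$ and constant $\varepsilon$, and leaves the promise $2^n/\mathrm{poly}(n)$ open. Following the recent subexponential algorithms for SAT, Uezato and Sonoda [US] constructed Frege refutations of size $2^{o(n)}$ for all unsatisfiable $k$CNF formulas. Their bound makes no use of a promise.

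In the average case, polynomial-size refutations of random 3CNF formulas are known from $Cn^{1.4}$ clauses on [FKO, MT]. For sparser formulas, the closest work is that of Hsieh, Mohanty and Xu [HMX]. For any constant $\epsilon>0$, they certify in polynomial time that a random $k$CNF with $\Delta n$ clauses has at most
$$\exp\Big(\tilde O\big(\sqrt{n^{(k+1)/2}/\Delta}\big)+O\big(n^{1+\epsilon}/\Delta^{1/(k-2)}\big)\Big)\tag{1}$$
solutions. For $k=3$ and polynomial density this is $\exp(\tilde O(n/\sqrt\Delta))$. The bound says nothing at constant density, and for $k\ge4$ it says nothing up to density $n^{(k-3)/2}$.

We borrow several ideas. Witnessing the size of a set by circuits is basic to Jeřábek's approximate counting [Jeř]. Section 4 adapts the sparsification lemma of Impagliazzo, Paturi and Zane [IPZ]. That lemma is used inside proofs in [US], and a version sensitive to a small parameter is used for Hitting Set in [KPSXZ]. Section 5 uses Feige's 3XOR principle [Fei], the coding of Paturi, Pudlák and Zane [PPZ], and the container method [BMS, ST]. Containers were applied to SAT algorithms by Zamir [Zam] and by Han, Lin, Ma and Zhang [HLMZ].

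### 1.2. Results

**Main Result 1.** For every fixed $k$ there is $\gamma>0$ such that every unsatisfiable $k$CNF has a refutation under the promise $2^{n-r}$ of size
$$n^{O(1)}\cdot 2^{O(r/(\log\log (r+4))^{\gamma})}.$$

The size is polynomial for $r\le\log n\cdot(\log\log\log n)^\gamma$, whereas [DT] treat constant $r$. The proof reduces the problem to ordinary refutations of formulas with about $r$ clauses, and then applies [US]. Without [US] it gives size $n^{O(1)}2^{O(r)}$, which already settles the case $2^n/\mathrm{poly}(n)$.

**Main Result 2.** For a large constant $\Delta_0$ and all $\Delta_0\le\Delta\le\sqrt n$, a random 3CNF with $\Delta n$ clauses has, with high probability, a polynomial-size refutation under the promise $2^{O(n/\sqrt\Delta)}$.

**Main Result 3.** For every $k\ge3$ there is $\Delta_0$ such that, for all $\Delta_0\le\Delta\le\sqrt n$, a random $k$CNF with $\Delta n$ clauses has, with high probability, a polynomial-size refutation under the promise $2^{\delta n}$, where
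$$\delta=\frac{k-3}{k-1}+O(\Delta^{-1/k}\log\Delta).$$

In both cases the promise is also a bound on the number of solutions that can be certified in polynomial time. Main Result 2 removes the logarithmic factors from (1) and extends it down to constant density. For $k\ge4$, Main Result 3 lies entirely in the range where (1) is trivial.

Section 5.4 shows that the constant $\frac{k-3}{k-1}$ is optimal under a hardness assumption. We prove no unconditional lower bound. As Section 3.3 explains, one would imply a lower bound for extended resolution.

## 2. Preliminaries

### 2.1. Notation

Formulas to be refuted are over $X=\{x_1,\dots,x_n\}$. A clause of such a formula is a nonempty set of literals on distinct variables, and its *width* is its size. A $k$CNF has clauses of width at most $k$. Throughout, $k\ge3$ is fixed and implied constants may depend on it. Clauses are *disjoint* if they share no variable. Logarithms are binary. Numbered statements of [DT] refer to its 2007 arXiv version.

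### 2.2. Circuits and Extended Resolution

For a circuit $G$ over $\wedge,\vee,\neg$, let $\|G\|$ be its *gate clauses*. These have one variable for each gate and state that every gate is computed correctly.

An *extended resolution* (ER) proof of a single-output circuit $\varphi$ consists of a circuit $G$ on the same inputs that contains $\varphi$, and a resolution derivation of the output variable of $\varphi$ from $\|G\|$. An ER refutation of $K$ is a proof of $\neg K$. This system is polynomially equivalent to extended Frege. In particular, it carries out case analysis and substitution of circuits with polynomial overhead [Kra].

Let $\mathrm{ER}_k(N)$ be the least size that suffices for ER refutations of all unsatisfiable $k$CNF formulas with at most $N$ clauses. Truth tables give $\mathrm{ER}_k(N)\le 2^{O(N)}$.

**Theorem 1** ([US, Theorem A]). *Every unsatisfiable CNF $F$ with $M$ literal occurrences has a $\mathsf{TC}^0$-Frege refutation of size $2^{O(M/\log\log(M+4))}|F|^{O(1)}$, and a deterministic algorithm writes one within the same time bound.*

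Since ER polynomially simulates $\mathsf{TC}^0$-Frege, we have $\mathrm{ER}_k(N)\le2^{O(N/\log\log(N+4))}$.

### 2.3. Bounded Arithmetic

We obtain ER proofs from the theory $S^1_2$, with symbols for all polynomial-time functions.

**Theorem 2** ([Coo, Bus]; see [Kra, Chapter 9]). *If $\varphi$ is a polynomial-time predicate and $S^1_2$ proves $\forall u\,\varphi(u)$, then the circuits computing $\varphi$ on inputs of length $N$ have ER proofs of size $N^{O(1)}$. Moreover, $S^1_2$ proves that ER is sound.*

We use two other standard abilities of $S^1_2$. It proves polynomial-time invariants by induction over polynomially many steps. It also proves the usual laws for sums of polynomially many rationals, including double counting and averaging over an explicit list.

## 3. Promise Proof Systems and Compression

### 3.1. Promise Axioms

Let $2\le\Lambda<2^n$ and $r=\lceil n-\log\Lambda\rceil$. Put $t=r$ and $\sigma_i=0^{i-1}1$ for $1\le i\le t$.

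**Definition 3.1** ([DT]). Let $C^{(i)}$ be a circuit with $n-|\sigma_i|$ inputs and $n$ outputs, for $1\le i\le t$. The *promise axiom* for these circuits is the CNF encoding of the statement that one of the following cases holds:

- (I) $C^{(i)}(\overline W)\equiv C^{(i)}(\overline W')$ and $\overline W\not\equiv\overline W'$, for some $i$;
- (D) $C^{(i)}(\overline W)\equiv C^{(j)}(\overline W')$, for some $i<j$;
- (R) $C^{(i)}(\overline W)\equiv X$, for some $i$.

Here $\overline W,\overline W'$ are tuples of new variables. A *refutation of $K$ under the promise $\Lambda$* is a resolution refutation of $K$ together with one such axiom.

If (I) and (D) are impossible, the images of the circuits cover all but $2^{n-r}\le\Lambda$ assignments. So no formula with more than $\Lambda$ solutions can be refuted.

This is the format that [DT] give for $\Lambda=2^{\delta n}$, and we use it for general $\Lambda$. For constant $r$ they instead use one circuit for each nonzero string $\sigma_i$ of length $r$. Our proofs cover that format too. They only need that each $\sigma_i$ has length at most $r$, contains a $1$, and is not a prefix of another.

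Each case consists of clauses for its equalities and inequalities, together with the gate clauses of the circuits it mentions. To refute $K$ with the axiom, it suffices to refute $K$ with each case separately. The Appendix compares this description with the encoding in [DT].

### 3.2. Compression

**Definition 3.2.** An *$\ell$-bit compression* of $K$ consists of circuits $E:\{0,1\}^n\to\{0,1\}^\ell$ and $D:\{0,1\}^\ell\to\{0,1\}^n$, and an ER proof of
$$K(x)\to D(E(x))=x.$$
Its size is the total size of these three objects.

**Theorem 3.** *Let $K$ be a nonempty $k$CNF with an $\ell$-bit compression of size $N$, where $1\le\ell\le n-k$. Then $K$ has a refutation of size $(N+n)^{O(1)}$ under every promise $\Lambda\ge2^\ell$.*

*Proof.* Note that $r\le n-\ell$. Since $n-\ell\ge k$, we may permute and negate variables so that some clause of $K$ is false throughout the subcube $Q=\{0^{n-\ell}z: z\in\{0,1\}^\ell\}$. This only changes the wiring at the outputs of the circuits below. Define
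$$\pi(y)=\begin{cases}0^{n-\ell}E(y)&\text{if }K(y),\\ D(z)&\text{if }y=0^{n-\ell}z,\ K(D(z))\text{ and }E(D(z))=z,\\ y&\text{otherwise.}\end{cases}$$
The first two cases exclude each other, because $Q$ contains no solution.

If $y$ falls in the first case, then $D(E(y))=y$, so $\pi(y)$ falls in the second case and is mapped back to $y$. If $y$ falls in the second case, then $\pi(y)$ falls in the first and is mapped back to $y$. Hence $\pi(\pi(y))=y$ for all $y$. Also, $\pi(y)$ satisfies $K$ only in the second case, so $K(\pi(y))$ implies $y\in Q$. This case analysis uses one instance of the given ER proof, and so yields short ER proofs of both facts.

Collect the gates of these proofs into one circuit $G(y)$. It contains a copy of $\pi$ with inputs $y$ and outputs $o$, and a second copy with inputs $o$ and outputs $e$. Resolution has polynomial-size derivations of

- (a) $e_j\equiv y_j$ for all $j$, from $\|G\|$;
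- (b) $\neg y_1,\dots,\neg y_r$, from $\|G\|$ and the clauses $K(o)$.

Let $C^{(i)}(\overline W)$ be $G(\sigma_i\overline W)$ with outputs $o$, keeping all the gates of $G$. We refute each case of the axiom.

In case (R) we have $o\equiv X$, so the clauses of $K$ give $K(o)$. Then (b) contradicts the $1$ in $\sigma_i$.

In cases (I) and (D) we have two instances $G(y)$ and $G(y')$ with $o\equiv o'$. Go through the second copy of $\pi$ gate by gate, deriving that corresponding gates of the two instances agree. Each step involves at most six variables and so has constant size. This gives $e\equiv e'$, and then $y\equiv y'$ by (a). In case (I) this contradicts $\overline W\not\equiv\overline W'$. In case (D) it contradicts the fact that $\sigma_i$ and $\sigma_j$ differ in some position. ∎

We describe compressions by algorithms. A *coding scheme* consists of a polynomial-time checker, encoder and decoder. All three receive an *advice* string that includes $K$, and $n$ and $\ell$ in unary. We require that $S^1_2$ prove the following statement:

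> If the checker accepts the advice and $x$ satisfies $K$, then the code of $x$ has at most $\ell$ bits, and the decoder recovers $x$ from the code padded with zeros to length $\ell$.

**Lemma 4.** *In a coding scheme, every accepted advice string $a$ yields an $\ell$-bit compression of $K$ of size $|a|^{O(1)}$.*

*Proof.* Apply Theorem 2 and substitute the bits of $a$. The checker's circuit now has constant inputs, and evaluating it gate by gate proves that it accepts. The hypothesis that $x$ satisfies the formula written in $a$ follows from $K(x)$ clause by clause. ∎

Thus the existence of good advice need not be provable in $S^1_2$. Only its consequences must be.

**Lemma 5.** *There is a coding scheme with $\ell=n-j$ and polynomial-size advice for the $k$CNF formulas that contain $2^kj$ disjoint clauses.*

*Proof.* The advice lists the clauses in $j$ groups of $2^k$. A group on $v\le k2^k$ variables has at most $(1-2^{-k})^{2^k}2^v\le2^{v-1}$ solutions. The advice includes a constant-size table giving these solutions distinct names of $v-1$ bits, which the checker verifies by enumeration. The code consists of the $j$ names and the values of all other variables. Correctness follows by induction on the groups. ∎

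### 3.3. Discussion

If $K$ has an ER refutation, then any $E$ and $D$ form a compression. So *promise resolution polynomially simulates ER on $k$CNF formulas, under every promise*. A superpolynomial lower bound for it would therefore be one for ER.

There is also an elementary counterexample to the lower bound [DT, Theorem 6]. A random 3CNF with at least $n$ clauses contains $\Omega(n)$ disjoint clauses with high probability, as a greedy choice shows. By Lemmas 4 and 5 and Theorem 3, it has a polynomial-size refutation under the promise $2^{\delta n}$ for some constant $\delta<1$.

The gap is at the end of the proof of [DT, Lemma 10]. There an assignment to $X$ is extended so as to satisfy the promise axiom, and the extension is taken to falsify a given clause of the refutation. This is justified if that clause contains only variables from $X$, but not if it contains gate variables. The size–width tradeoff used afterwards would also have to count the gate variables.

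## 4. Big Promise: Upper Bound

The plan is to split $K$ into a few formulas, each of which either has many disjoint clauses or is small. Formulas of the first kind have compressible solutions, and those of the second kind can be refuted outright.

**Theorem 6.** *There are constants $c$ and $L_0$, depending only on $k$, such that for all integers $L_0\le L\le r<n$, every unsatisfiable $k$CNF has a refutation of size*
$$\Big(n\cdot2^{r\log L/L}\cdot\mathrm{ER}_k(L^cr)\Big)^{c}$$
*under every promise $\Lambda\ge2^{n-r}$.*

The splitting uses the rule of [IPZ]. Given clauses $H\cup P_1,\dots,H\cup P_\theta$ of a formula, form two children. One adds the *heart* $H$, and the other adds all the *petals* $P_1,\dots,P_\theta$. In each child, delete the clauses that properly contain an added clause. Each child implies its parent, and every solution of the parent satisfies some child.

The next lemma follows the analysis in [IPZ]. The change is a stopping rule that removes the dependence on $n$.

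**Lemma 7.** *Let $2\le L\le s$ be integers, and let $K$ be a $k$CNF in which no clause contains another. There is a tree of applications of the rule, with root $K$ and $2^{O(s\log L/L)}$ leaves, in which every leaf has either $s$ disjoint clauses or at most $L^{O(1)}s$ clauses.*

*Proof.* Put $h=2ks$ and $b_0=\theta_0=1$. For $1\le i\le k$ put
$$b_i=3\theta_{i-1}b_{i-1},\qquad\theta_i=Lb_i.$$
All the $b_i$ and $\theta_i$ are $L^{O(1)}$. For $1\le i<j\le k$, a *$(j,i)$-flower* is a set of $\theta_i$ clauses of width $j$ with a common subclause $H$ of width $j-i$. Its petals have width $i$.

At each node, greedily choose a maximal family of disjoint clauses. Stop if it has at least $s$ members. Otherwise the literals on its variables, at most $h$ in number, meet every clause. In this case apply the rule to a flower with $(j,i)$ lexicographically least, and stop if there is no flower. The rule preserves the property that no clause contains another, so the added clauses are always new.

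At a leaf of the second kind, a literal lies in at most $\theta_{j-1}$ clauses of width $j$. Such a leaf therefore has at most $kh\theta_{k-1}$ clauses, as required.

*Claim. At every node, a literal lies in at most $2\theta_{i-1}$ of the added clauses of width $i$ that are still present.*

This is clear for $i=1$. For $i\ge2$, consider a step that adds clauses of width $i$. It uses a flower whose clauses have width $j>i$. By minimality there is no $(i,i-1)$-flower, so before the step each literal lies in fewer than $\theta_{i-1}$ clauses of width $i$. A heart adds one more. Petals add fewer than $\theta_{i-1}$ more, since otherwise there would be a $(j,i-1)$-flower. All other steps can only delete clauses of width $i$. This proves the claim.

Fix a path from the root to an inner node, and let $a_i$ count the clauses of width at most $i$ added along it. By the claim, at most $2\theta_{i-1}h$ added clauses of width $i$ are present at its end. Every other added clause of width $i$ was deleted by a narrower added clause, and each of those deletes at most $2\theta_{i-1}$ of them. Hence
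$$a_i+h\le(1+2\theta_{i-1})(a_{i-1}+h),$$
and by induction $a_i+h\le b_ih$.

The path thus has at most $b_{k-1}h$ steps. At most $a_i/\theta_i\le h/L$ of them add petals of width $i$. Counting one more step, a path to a leaf has at most $b_kh$ steps, of which at most $kh/L$ add petals. A leaf is determined by the positions of its petal steps. So the number of leaves is at most
$$\sum_{p\le kh/L}\binom{b_kh}{p}\le(eb_kL/k)^{kh/L}=2^{O(s\log L/L)}.\qquad∎$$

*Proof of Theorem 6.* Delete subsumed clauses and apply Lemma 7 with $s=2^{k+1}r$. For a large enough $L_0\ge k$, the tree has at most $2^r$ leaves. Each leaf implies $K$ and is therefore unsatisfiable.

The advice consists of the labelled tree and some data for each leaf. A leaf with $s$ disjoint clauses gets the advice of Lemma 5 with $j=2r$. Every other leaf gets an ER refutation, of size at most $\mathrm{ER}_k(L^{O(1)}r)$. The checker verifies that the clauses of the root belong to $K$, that the rule is applied correctly, that there are at most $2^r$ leaves, and that the data at the leaves are valid.

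Given a solution $x$, the encoder walks down the tree. It takes the heart if $x$ satisfies the heart, and the petals otherwise. By induction, $x$ satisfies every formula on this path. By the soundness of ER, the path ends at a leaf with $s$ disjoint clauses. The encoder writes the number of this leaf in $r$ bits, followed by the $(n-2r)$-bit code of Lemma 5.

The decoder reads the number of the leaf and applies the decoder of Lemma 5. The argument just given is available in $S^1_2$, so this is a coding scheme with $\ell=n-r$. Apply Lemma 4 and Theorem 3. ∎

*Proof of Main Result 1.* Since a compression serves every larger promise, we may assume that $r$ exceeds a suitable constant. Take $L=\lfloor(\log\log r)^{1/(c+1)}\rfloor$. Theorem 1 gives $\mathrm{ER}_k(L^cr)\le2^{O(r/L)}$. The size in Theorem 6 is then $n^{O(1)}2^{O(r\log L/L)}$, so $\gamma=1/(c+2)$ suffices. ∎

Taking $L=L_0$ and using truth tables gives the bound $n^{O(1)}2^{O(r)}$ without Theorem 1.

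**Remark.** The tree can be built in time polynomial in $n$ and its size. If $K$ has more than $2^{n-r}$ solutions, one of the small leaves is satisfiable, because the other leaves account for at most $2^r\cdot2^{n-2r}$ solutions. The algorithm of Theorem 1, run with a time limit, decides satisfiability of the small leaves and their restrictions. So a solution can be found in deterministic time $n^{O(1)}2^{o(r)}$, compared with $n^{O(1)}2^{O(r)}$ in [Hir, CNW].

## 5. Smaller Promise: Upper Bounds

A *random $k$CNF of density $\Delta$* is a list of $m=\Delta n$ independent uniform clauses of width exactly $k$. "With high probability" means with probability $1-o(1)$ as $n\to\infty$.

**Theorem 8.** *There are constants $c,\Delta_0$ such that, for $\Delta_0\le\Delta\le\sqrt n$, a random 3CNF of density $\Delta$ has with high probability a refutation of size $n^{O(1)}$ under the promise $2^{cn/\sqrt\Delta}$.*

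**Theorem 9.** *For every $k\ge3$ there are constants $c,\Delta_0$ such that, for $\Delta_0\le\Delta\le\sqrt n$, a random $k$CNF of density $\Delta$ has with high probability a refutation of size $n^{O(1)}$ under the promise $2^{\delta n}$, where $\delta=\frac{k-3}{k-1}+c\Delta^{-1/k}\log\Delta$.*

We first isolate two checkable properties of random formulas, and then build a coding scheme for each theorem.

### 5.1. Checkable Properties of Random Formulas

Let $V$ be the set of all $2n$ literals, and put $\mu(U)=|U|/2n$ for $U\subseteq V$. Choose a uniform clause of $K$ and a uniform ordered pair of distinct literals in it. Let $d(U,W)$ be the probability that the first literal lies in $U$ and the second in $W$. Put $\eta=25/\lfloor\sqrt\Delta\rfloor$.

**Lemma 10.** *For $1\le\Delta\le\sqrt n$, the following hold with high probability.*

1. *No two variables occur together in more than four clauses.*
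2. *There is a certificate, of polynomial size and checkable in polynomial time, from which $S^1_2$ deduces*
$$|d(U,W)-\mu(U)\mu(W)|\le\eta\qquad\text{for all }U,W\subseteq V.\tag{2}$$

*Proof.* Part 1 fails with probability at most $n^2m^5\cdot O(n^{-10})=O(n^{-1/2})$.

For part 2 we use Grothendieck's inequality, as in [AN, GV]. For fixed $U,W$, the quantity $d(U,W)$ is an average of $m$ independent variables in $[0,1]$. Its mean is within $1/(n-1)\le1/\sqrt\Delta$ of $\mu(U)\mu(W)$. By Hoeffding's inequality, it deviates from its mean by more than $2/\sqrt\Delta$ with probability at most $2e^{-8n}$. There are $16^n$ pairs $U,W$. So with high probability the left side of (2) is always at most $3/\sqrt\Delta$.

Define
$$M_{uv}=d(\{u\},\{v\})-\frac1{(2n)^2},\qquad B=\frac12\begin{pmatrix}0&M\\M&0\end{pmatrix}.$$
Splitting into positive and negative parts gives $|y^{\mathsf T}My'|\le12/\sqrt\Delta$ for all sign vectors $y,y'$. Grothendieck's inequality, whose constant is less than $1.8$, gives $\langle B,Z\rangle\le22/\sqrt\Delta$ for every positive semidefinite $Z$ with unit diagonal.

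By semidefinite duality, there is a diagonal matrix $Y$ of trace at most $22/\sqrt\Delta$ with $Y-B=R_0^{\mathsf T}R_0$ for some square matrix $R_0$. Since $B$ has zero diagonal, $Y$ is nonnegative and the entries of $R_0$ are $O(1)$. Round them to multiples of $n^{-5}$ to obtain $R$. This changes $R_0^{\mathsf T}R_0$ by $O(n^{-2})$ in the norm $\|\cdot\|_1$, the sum of the absolute values of the entries. Hence
$$\|B+R^{\mathsf T}R\|_1\le\eta.\tag{3}$$

The certificate is $R$, and the checker verifies (3). To deduce (2), put $z=(\pm1_U,1_W)$. Then
$$\pm\big(d(U,W)-\mu(U)\mu(W)\big)=z^{\mathsf T}Bz\le z^{\mathsf T}Bz+\sum_i(Rz)_i^2=z^{\mathsf T}(B+R^{\mathsf T}R)z\le\eta.$$
This deduction only rearranges sums of polynomial length. ∎

In both coding schemes below, the advice contains $R$, and the checker verifies (3) and part 1. From here on $K$ is any formula that passes these checks, and $x$ is a solution of $K$.

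### 5.2. Random 3CNF Formulas

Let $k=3$. A clause is *critical* for a literal if that literal is its only true literal under $x$.

**Lemma 11.** *All but at most $18\eta n$ true literals have at least $\Delta/4$ critical clauses.*

*Proof.* Let $T$ and $F$ be the sets of true and false literals, so $\mu(T)=\mu(F)=1/2$. Let $\alpha_j$ be the fraction of clauses with exactly $j$ true literals. Since $\alpha_0=0$,
$$d(T,F)=(\alpha_1+\alpha_2)/3,\qquad d(F,F)=\alpha_1/3.$$
By (2), $\alpha_2\le6\eta$.

Let $P$ be the set of true literals with fewer than $\Delta/4$ critical clauses. A clause that contributes to $d(P,F)$ is either critical for a member of $P$ or has exactly two true literals. It contributes at most $1/(3m)$. Using (2) again,
$$\frac{|P|}{4n}-\eta\le d(P,F)\le\frac13\Big(\frac{|P|\Delta}{4m}+\alpha_2\Big)\le\frac{|P|}{12n}+2\eta.$$
Hence $|P|\le18\eta n$. ∎

*Proof of Theorem 8.* Let $q$ be the power of two with $q^2\le\Delta/28<4q^2$. The advice includes a 5-wise independent list $\mathcal G$ of functions $X\to\{0,\dots,q-1\}$. Polynomials of degree at most four over a binary field give such a list of length at most $(2n)^5$. The checker verifies the independence by enumeration.

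Each $g\in\mathcal G$ orders the variables by their $g$-values, with ties broken by index. Call a variable $v$ *forced* if some clause contains a literal of $v$ and two false literals on earlier variables. The encoder chooses a $g$ with the fewest unforced variables. It writes the index of $g$, followed by the values of the unforced variables in order.

The decoder goes through the variables in the same order. From the values already recovered, it can tell whether the next variable is forced. If so, the forcing clause determines its value. If not, the decoder reads one bit.

To bound the length, let $v$ be a variable whose true literal has at least $\Delta/4$ critical clauses. By Lemma 10(1), each of these clauses shares a variable other than $v$ with at most six of the others. A greedy choice therefore gives $q^2\le\Delta/28$ of them that pairwise share only $v$.

Choose $g$ uniformly from $\mathcal G$ and condition on $g(v)=a\ge1$. Let $Z$ count the chosen clauses in which both other variables have $g$-value less than $a$. Then $Z$ is a sum of $q^2$ pairwise independent indicators, each of mean $(a/q)^2$. It has mean $a^2$ and variance at most $a^2$, so $\Pr[Z=0]\le1/a^2$. Since $Z>0$ implies that $v$ is forced,
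$$\Pr[v\text{ is unforced}]\le\frac1q\Big(1+\sum_{a=1}^{q-1}\frac1{a^2}\Big)\le\frac3q.$$

By Lemma 11 and averaging, some $g$ leaves at most $18\eta n+3n/q$ variables unforced. The code has length at most
$$\lceil\log|\mathcal G|\rceil+18\eta n+3n/q=O(n/\sqrt\Delta),$$
which is at most $n-3$ for large $\Delta_0$.

Every probability above is an average over the explicit list $\mathcal G$ or the explicit list of clauses. The greedy choice is a polynomial-time function of $K$ and $x$. The decoder is correct by induction along the order. So the argument is available in $S^1_2$, and Lemma 4 and Theorem 3 finish the proof. ∎

### 5.3. Random $k$CNF Formulas

For $k\ge4$, the pair statistics (2) no longer force the existence of critical clauses. We instead query literals in such a way that almost all answers are "true", so that the answers are cheap to record. We continue until the queried literals meet almost every clause. By (2), they must then be numerous.

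The first lemma is a container algorithm in the manner of [BMS, ST]. We give a version whose proof needs only induction and double counting.

**Lemma 12.** *For every integer $L\ge2$, there is a deterministic polynomial-time procedure that adaptively queries the truth values of distinct literals, such that for every solution $x$:*

1. *at most $8kn/L$ queried literals are false;*
2. *at most $nL^{k-1}$ clauses contain no queried literal.*

*Proof.* Each clause is either dead, or live with a level in $\{0,\dots,k-1\}$. Initially all clauses are live at level $0$. Put $\tau_j=L^{k-1-j}$, and repeat the following step for as long as possible.

> Take the largest $j$ for which some unqueried literal lies in at least $\tau_j$ live clauses of level $j$. Query the first such literal $u$. If $u$ is false, promote the first $\tau_j$ of those clauses to level $j+1$. In either case, kill all the live clauses containing $u$ that were not just promoted.

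By induction, a live clause of level $j$ has exactly $j$ queried literals, all of them false. So a query at level $k-1$ is answered "true", and no clause reaches level $k$.

A clause with no queried literal is still live at level $0$ at the end. Each unqueried literal then lies in fewer than $L^{k-1}$ such clauses. There are therefore at most $2nL^{k-1}/k$ of them, which proves part 2.

For part 1, fix $1\le j\le k-1$. Clauses enter level $j$ only in a step at level $j-1$. By maximality, just before such a step every unqueried literal lies in fewer than $\tau_j$ live clauses of level $j$. The promoted clauses all contain $u$, so by Lemma 10(1) at most four of them contain any other given literal. Hence an unqueried literal never lies in more than $\tau_j+3\le4\tau_j$ live clauses of level $j$.

Charge each clause that ever reaches level $j$ to the literal whose query removes it from that level. If it is still there at the end, charge it to its first unqueried literal. Each literal is charged at most $4\tau_j$ times, so at most $8n\tau_j$ clauses reach level $j$. Each false answer at level $j-1$ promotes $L\tau_j$ clauses. There are thus at most $8n/L$ such answers. Summing over $j$ proves part 1. ∎

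**Lemma 13.** *If at most $m/L$ clauses contain no literal of $W\subseteq V$, then*
$$\mu(W)\ge\frac1{k-1}-\frac1L-2\eta.$$

*Proof.* Let $U=V\setminus W$ and $p=\mu(W)$. For a clause, let $z$ be the number of its literals in $W$. The quantity $(k-2)d(W,U)-d(U,U)$ is the average over all clauses of
$$\frac{(k-2)z(k-z)-(k-z)(k-z-1)}{k(k-1)}=\frac{(z-1)(k-z)}k.$$
This is nonnegative for $z\ge1$ and equals $-1$ for $z=0$. So the average is at least $-1/L$, and (2) gives
$$(1-p)\big((k-1)p-1\big)\ge-1/L-(k-1)\eta.$$
If $p\ge1/(k-1)$ we are done. Otherwise $1-p\ge1/2$, so $1-(k-1)p\le2/L+2(k-1)\eta$. Divide by $k-1\ge2$. ∎

*Proof of Theorem 9.* Put $L=\lfloor\Delta^{1/k}\rfloor$ and $f=8kn/L$. The encoder runs the procedure of Lemma 12 on $x$. Let $W$ be the set of queried literals. Since $nL^{k-1}\le m/L$, Lemma 13 applies to $W$.

The first part of the code records the answers. Pad their sequence with "true" answers and cut it into $\lceil2n/L\rceil$ blocks of length $L$. For each false answer in a block, write a $1$ followed by its position within the block. End each block with a $0$. This takes at most $\lceil2n/L\rceil+f(1+\lceil\log L\rceil)$ bits.

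The second part lists the values of the variables that have no literal in $W$. A variable with both literals in $W$ accounts for one false answer, so there are at most $f$ such variables. The second part therefore has length at most
$$n-(|W|-f)\le\frac{k-3}{k-1}\,n+\frac{2n}L+4\eta n+f.$$

The decoder replays the procedure from the recorded answers, and then reads the remaining values. Since $\eta=O(1/L)$, the total length is at most
$$\frac{k-3}{k-1}\,n+O\Big(\frac{n\log L}{L}\Big),$$
which is at most $n-k$ for large $\Delta_0$.

The invariants in Lemma 12 are polynomial-time properties, proved by induction over at most $2n$ steps. So is the agreement between the decoder's run and the encoder's. The charging argument and Lemma 13 are double counts. Hence this is a coding scheme, and Lemma 4 and Theorem 3 apply. ∎

**Remark.** In both theorems the advice can be found in deterministic polynomial time. An approximate solution of the semidefinite program suffices, because of the slack in (3). Accepted advice shows that $K$ has at most $2^\ell$ solutions. This gives the certification algorithms announced in Section 1.2.

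### 5.4. Optimality of the Threshold

Let $k\ge4$. Fix a block of $k-1$ Boolean variables, and let $\Omega$ be the set of partial assignments that set exactly two of them. For each tuple $\lambda=(\lambda_1,\dots,\lambda_k)$ of literals over the block, define a predicate on $\Omega^k$ by
$$P_\lambda(\omega_1,\dots,\omega_k)\iff\text{some }\omega_i\text{ makes }\lambda_i\text{ true}.$$
A random instance of $\mathrm{CSP}_k$ has $\Omega$-valued variables and independent constraints. Each constraint applies a uniform $P_\lambda$ to a uniform tuple of $k$ distinct variables.

**Proposition 14.** *Every $P_\lambda$ supports a pairwise uniform distribution on its satisfying assignments.*

*Further, let $\Delta$ and $\delta<\frac{k-3}{k-1}$ be constants. Suppose that random $k$CNF formulas of density $\Delta$ have, with high probability, polynomial-size refutations in some polynomial-time checkable system that is sound under the promise $2^{\delta n}$. Then random instances of $\mathrm{CSP}_k$ of density $(k-1)\Delta$ have, with high probability, polynomial-size witnesses of unsatisfiability.*

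*Proof.* A uniform element of $\Omega$ makes a given literal true with probability $1/(k-1)$. Let $I=\{1,\dots,k\}$ with probability $(k-1)^{-2}$, and otherwise let $I$ be a uniform singleton. The events $i\in I$ have probability $1/(k-1)$ and are pairwise independent. Given $I$, choose the $\omega_i$ independently and uniformly, subject to making $\lambda_i$ true exactly when $i\in I$. The resulting tuple is pairwise uniform and always satisfies $P_\lambda$.

Now take an instance with $n'$ variables. Replace each variable by its own block of $k-1$ Boolean variables, so that $n=(k-1)n'$. Replace each constraint by the clause formed from its $k$ literals. A solution of the instance satisfies all these clauses while leaving $(k-3)n'$ Boolean variables unset. It thus yields more than $2^{\delta n}$ solutions of the CNF. So a refutation under the promise witnesses that the instance is unsatisfiable.

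The CNF is distributed as a random $k$CNF of density $\Delta$, conditioned on no clause having two variables in one block. Each clause violates this condition with probability $O(1/n)$, so the condition has probability $\Omega(1)$. Events of high probability therefore keep high probability under the conditioning. ∎

Kothari, Mori, O'Donnell and Witmer [KMOW] proved that sum-of-squares needs linear degree to refute random constraint satisfaction problems of constant density whose predicates support pairwise uniform distributions. We know of no polynomial-size witnesses for $\mathrm{CSP}_k$ at constant density in any system. If there are none, then $\frac{k-3}{k-1}$ is the exact threshold for $\delta$ as the constant $\Delta$ grows.

## 6. Conclusion

In the worst case, a promise of $2^{n-r}$ reduces the refutation of a $k$CNF to that of formulas with about $r$ clauses. On random formulas, far smaller promises suffice. For width three, every promise $2^{\delta n}$ gives polynomial size at large constant density. For larger width this holds above $\delta=\frac{k-3}{k-1}$, and conditionally fails below it.

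Several questions remain. We have not shown, even conditionally, that the exponent $n/\sqrt\Delta$ in Theorem 8 is optimal. For large $k$ and densities above $\sqrt n$, statistics of triples and larger tuples become certifiable, and should lower the threshold in Theorem 9. Finally, do unsatisfiable CNF formulas of unbounded width have polynomial-size refutations under the promise $\varepsilon2^n$?

## Appendix A. Encodings

**A.1. The cases of the axiom.** In [DT, Appendix A], the cases of Definition 3.1 are joined by selector variables. Fixing the selectors so as to pick one case leaves the clauses of that case. Restoring the selector literals in a refutation of the case gives a derivation, of the same length, of a clause in the selectors alone [DT, Claim 4]. These clauses resolve with the clauses asserting that some case is selected, and yield the empty clause. Any uses of weakening can then be removed without increasing the size.

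The printed encoding lists the gate clauses under case (I), while case (R) refers only to the output variables. We take the gate clauses to be in force in every case that mentions the circuit. This is how they are used in the upper bound of [DT] (see their Claim 3), and without it nothing would tie $X$ to the inputs of the circuits. It makes no difference to our proofs whether the gate clauses are unguarded or are repeated under the selectors of each case.

**A.2. The circuits.** In [DT] each output bit has its own circuit. To follow this convention in Theorem 3, use a separate copy of $G$ for each output. To avoid gates that feed no output, conjoin that output with $g\vee\neg g$ for every gate $g$ of the copy. Compute the constants in $\sigma_i$ as $w_1\wedge\neg w_1$ and its negation.

Resolution proves gate by gate that the copies agree and that the added conjuncts are true. These changes therefore cost only a polynomial factor. Each $C^{(i)}$ is injective, so it depends on all of its inputs, as [DT] also require.
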